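# A Square-Root Law for Sample Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample amplification is the task of turning $n$ i.i.d. samples from an unknown member of a class $\mathcal P$ into $n+m$ samples that are close in total variation to $n+m$ i.i.d. ones. We show that the difficulty of this task is determined by how well $\mathcal P$ can be learned. If $r_n$ is the minimax Kullback–Leibler risk, the optimal error has order $\min\{1,m\sqrt{r_n/n}\}$, up to constant factors in the error and the sample size. We prove this law, once $r_n\le1$, for every nondegenerate class on which the Rényi divergences of orders $1/2$ and $2$ are comparable. It holds for all $n$, including when learning is impossible, for arbitrary nondegenerate classes of Gaussians with comparable covariances, of product distributions with bounded coordinate likelihood ratios, and of weakly dependent Markov random fields on a bounded-degree graph. Examples show that the law fails if such hypotheses are dropped.

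## 1 Introduction

Suppose we hold $n$ independent samples from an unknown distribution $P$, and must hand over $n+m$ samples that even someone who knows $P$ cannot tell from genuine ones. How large may $m$ be? And what does the answer have to do with learning $P$? Axelrod, Garg, Sharan and Valiant [AGSV20] formalized the problem as follows.

**Definition 1.1.** For a class $\mathcal P$ of distributions on $\mathcal X$, the minimax error of sample amplification is
$$\varepsilon^\star(n,m)=\inf_T\sup_{P\in\mathcal P}\big\|P^{\otimes n}T-P^{\otimes(n+m)}\big\|_{\rm TV},$$
where $T$ ranges over Markov kernels from $\mathcal X^n$ to $\mathcal X^{n+m}$.

They solved it for discrete distributions and for the Gaussian location model. Axelrod, Garg, Han, Sharan and Valiant [AGHSV24] then began a general theory. One of their procedures turns an estimator with $\chi^2$ risk $r$ into an amplifier with error $m\sqrt{r/n}$. Their lower bounds cover full product models, exponential families as $n\to\infty$, and several individual examples. They also showed that no relation between amplification and learning holds for all classes.

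This leaves open whether any general quantity determines $\varepsilon^\star$. We show that, on a wide range of classes, the minimax Kullback–Leibler (KL) risk $r_n$ does:
$$\varepsilon^\star(n,m)\asymp\min\Big\{1,\;m\sqrt{r_n/n}\Big\},\qquad 1\le m\le n,\tag{1}$$
where $n$ may be rescaled by a constant. Our contributions are the following.

1. **Amplification implies learning.** If a class with comparable Rényi divergences can be amplified by $m\gg\sqrt n$ samples, then it can be learned from $O(n)$ samples with risk $O(n/m^2)$. No parametrization, convexity, smoothness or product structure is needed. This gives (1) for such classes in the regime where learning is possible (Theorem 4.2).

2. **The same law when learning is impossible.** For three types of high-dimensional models, (1) holds for every $n$ and for an *arbitrary* nondegenerate set of parameters, with dimension-free constants (Theorem 4.3). One extra sample can then be produced once $r_n\lesssim n$, whereas learning needs $r_n\lesssim1$.

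3. **An amplifier for dependent coordinates.** By exchanging spins between samples, we simulate the block Glauber dynamics of the *unknown* distribution. As a result, a high-temperature Ising model on a given bounded-degree graph with $d$ vertices can be amplified from $\Theta(\sqrt d)$ samples.

Thus a known estimation rate for any of these classes gives its amplification rate. Table 1 lists some cases.

| Class | $r_n$ | $\sqrt{n/r_n}$ |
|---|---|---|
| Densities in $[1/\kappa,\kappa]$ with $L_2$ metric entropy $\asymp\delta^{-\gamma}$ | $n^{-2/(2+\gamma)}$ | $n^{(4+\gamma)/(4+2\gamma)}$ |
| $\mathcal N(\xi,I_d)$ with $s$-sparse $\xi$ | $s\log(ed/s)/n$ | $n/\sqrt{s\log(ed/s)}$ |
| $d\times d$ mean of rank at most $k\le d$, standard Gaussian noise | $kd/n$ | $n/\sqrt{kd}$ |
| $\mathcal N(0,I_d+\Gamma)$, $0\preceq\Gamma\preceq I_d$, rank at most $k\le d/2$ | $k\min\{1,d/n\}$ | $\max\{\sqrt{n/k},\,n/\sqrt{kd}\}$ |
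| High-temperature Ising models on a given bounded-degree graph with $d$ vertices | $d/n$ | $n/\sqrt d$ |

*Table 1. The last column is the order of $m$ at which the error becomes constant. The first risk is from [YB99]. In the other rows the KL divergence is comparable to the squared Euclidean distance between parameters, and the risks follow from standard packing and covering estimates.*

## 2 Connections, limitations and future work

Our lower bounds apply to any class through its regular subclasses, but the two-sided law excludes classes whose members have different supports. For Markov random fields we need a known graph and weak dependence. Whether (1) survives at low temperature is open. The results are statistical, and a rate-optimal estimator need not be efficiently computable.

**Connections with earlier work.** The quantity $\varepsilon^\star$ is a Le Cam deficiency. Le Cam [LC74] bounded the related insufficiency by $\sqrt{2Dm/n}$ for a dimension coefficient $D$. Helgeland [Hel82] studied one-parameter exponential families, and Mammen [Mam86] obtained the order $m/n$ under dimensionality conditions. Low and Zhou [LZ07] treated $m\asymp\sqrt n$ for smoothness classes.

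More recently, Bansal, Caro and Mahajan [BCM26] showed that parities are as hard to amplify as to learn. Their classes have varying supports. Feldman, Kale, Majid and Talwar [FKMT26] used the discrete and Gaussian amplifiers for data-dependent probability estimation. Risteski and Vuong [RV26] proved computational hardness results for Ising models that also apply to efficient amplifiers.

**Sources of the techniques.** Sample splitting, random insertion and coordinatewise shuffling come from [AGHSV24]. Applying Chebyshev's inequality to an information density goes back to Wolfowitz [Wol57], and Polyanskiy and Verdú [PV14] bounded its variance by a Poincaré inequality. Lemma 6.5 is a version of the Le Cam–Birgé construction [LC73, Bir83]. Spin exchanges between copies of a system appear in [CS24]. Lemma 5.2 adapts the tensorization of strong data processing inequalities [Rag16], and our Gaussian analysis uses the second moment method for spiked models [PWBM18].

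**Organization.** Section 3 fixes notation and Section 4 states the law. Sections 5 and 6 present the amplifiers and the lower bound. Section 7 shows why hypotheses are needed. The proofs are in the appendices.

## 3 Preliminaries

We write $D$ for the KL divergence, $D_\alpha(P\|Q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}$ for the Rényi divergence, and
$$\ell(P,Q)=D_{1/2}(P\|Q)=-2\log\int\sqrt{pq}.$$
These add over products. Moreover $\ell\le D\le D_\alpha$ for $\alpha>1$, and $D_2=\log(1+\chi^2)$. The minimax risk is
$$r_n=\inf_{\widehat P}\sup_{P\in\mathcal P}\mathbb E_P\,D(\widehat P\|P),$$
over measurable $\mathcal P$-valued estimators based on $n$ samples. It is non-increasing in $n$. Constants $c,C$ depend only on the constants in the hypotheses, and never on $n$, $m$ or the dimension.

We use four elementary facts. First, by setting a sample aside, discarding a sample, and composing amplifiers,
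$$\varepsilon^\star(n+1,m)\le\varepsilon^\star(n,m)\le\varepsilon^\star(n,m+1),\qquad \varepsilon^\star(n,jm)\le j\,\varepsilon^\star(n,m).\tag{2}$$
Second, Jensen's inequality under $R$ gives, for any three distributions,
$$\ell(P,Q)\le D(R\|P)+D(R\|Q).\tag{3}$$
Third, since $\chi^2(P\|Q)=\int(\sqrt p-\sqrt q)^2(1+\sqrt{p/q})^2$,
$$dP/dQ\le B\quad\Longrightarrow\quad\chi^2(P\|Q)\le4B\,\ell(P,Q)\le4B\,D(P\|Q).\tag{4}$$
Fourth, insert one draw from $Q$ at a uniformly random position among $J-1$ independent draws from $P$. The resulting law $M$ has density $J^{-1}\sum_i(dQ/dP)(x_i)$ with respect to $P^{\otimes J}$, so
$$\chi^2(M\|P^{\otimes J})=\chi^2(Q\|P)/J.\tag{5}$$

## 4 The square-root law

**Assumption 1 (Regularity).** There are $\alpha\in(1,2]$ and $A\ge1$ such that $D_\alpha(P\|Q)\le A\,\ell(P,Q)<\infty$ for all $P,Q\in\mathcal P$.

**Assumption 2 (Nondegeneracy).** There is $a\in(0,1]$ such that, for every integer $k\ge1$, some $P,Q\in\mathcal P$ satisfy $a/k\le\ell(P,Q)\le1/(ak)$.

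Assumption 1 is preserved by products and by passing to subclasses. By (4), it holds with $\alpha=2$ whenever likelihood ratios are bounded. By (3), it implies
$$\ell(P,Q)\le A\big(\ell(P,R)+\ell(R,Q)\big),\qquad P,Q,R\in\mathcal P.\tag{6}$$
Assumption 2 is the analogue of Assumption 4 in [AGHSV24]. It holds if $\mathcal P$ contains a nonconstant Hellinger-continuous path.

**Definition 4.1.** Fix $\kappa\ge1$. We consider three types of classes.

* **Type G.** The members are nonsingular Gaussians on $\mathbb R^d$, and any two of their covariances satisfy $\Sigma'\preceq\kappa\Sigma$.
* **Type I.** The members are products $P=\bigotimes_{j\le d}P_j$ on arbitrary spaces, and $dP_j/dQ_j\le\kappa$ for all $P,Q\in\mathcal P$ and all $j$.
* **Type M.** Fix a finite graph of maximum degree $\Delta$, a partition of its vertex set $V$ into independent sets $V_0,\dots,V_\Delta$, and a finite alphabet. Each member $P$ is a Markov random field on this graph with $P(x_v\mid x_{-v})\ge\beta>0$ for all $v$ and $x$. Moreover, for every distribution $R$,
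$$D(R\|P)\le\kappa\sum_{h=0}^\Delta\mathcal E_h(R\|P),\qquad \mathcal E_h(R\|P):=D(R\|P)-D(R_{V\setminus V_h}\|P_{V\setminus V_h}).\tag{7}$$

In each type the class is otherwise arbitrary. In particular, a class of type I need not be a product of classes.

Condition (7) is block factorization of entropy. Blanca et al. [BCC+22] prove it, with $\kappa=\kappa(\beta,\eta,\Delta)$, for every $\eta$-spectrally independent spin system with marginals at least $\beta$. They also derive spectral independence from contractive couplings. This covers Ising models with fields in $[-1,1]$ and couplings in $[-J,J]$ when $\Delta\tanh J<1$, which is the last row of Table 1.

**Theorem 4.2.** *Let $\mathcal P$ satisfy Assumptions 1 and 2. There is an integer $C=C(\alpha,A,a)$ such that, for all $1\le m\le n$,*
$$\varepsilon^\star(n,m)\ge\frac1C\min\Big\{1,\;m\sqrt{(r_{Cn}\wedge1)/n}\Big\}.$$
*If $\alpha=2$ and $r_n\le1$, then also $\varepsilon^\star(Cn,m)\le Cm\sqrt{r_n/n}$.*

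**Theorem 4.3.** *Let $\mathcal P$ be of type G, I or M and satisfy Assumption 2. There is an integer $C$, depending only on $a$ and $\kappa$ (and on $\Delta,\beta$ in type M), such that for all $1\le m\le n$,*
$$\varepsilon^\star(n,m)\ge\frac1C\min\Big\{1,\;m\sqrt{r_{Cn}/n}\Big\},\qquad \varepsilon^\star(2n,m)\le Cm\sqrt{r_n/n}.$$

Let $m^\star(n)=\sup\{m:\varepsilon^\star(n,m)\le0.1\}$ and $n^\star=\min\{n:m^\star(n)\ge1\}$.

**Corollary 4.4.** *Under Assumptions 1 and 2 with $\alpha=2$,*
$$r_n\to0\iff m^\star(n)/\sqrt n\to\infty,\qquad\qquad r_n=O(1/n)\iff m^\star(n)=\Omega(n).$$
*In the setting of Theorem 4.3, $n^\star\asymp\min\{n:r_n\le n\}$.*

## 5 Sample amplification via insertion

By (2), it suffices to add one sample. We estimate $P$ by some $Q$ from half of the data, draw a fake sample from $Q$, and spread its discrepancy over the other half. When $D(Q\|P)\gg1$, an ordinary shuffle need not work, because the fake sample may be recognized on its own. The next theorem says that the divergence can nevertheless be divided by the number of genuine samples.

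**Theorem 5.1.** *Let $\mathcal P$ be of type G, I or M. For every $Q\in\mathcal P$ and $N\ge1$ there is a kernel $K_Q$ such that, for all $P\in\mathcal P$,*
$$\big\|P^{\otimes N}K_Q-P^{\otimes(N+1)}\big\|_{\rm TV}\le C\Big(\sqrt{D(Q\|P)/N}+1/N\Big).$$

For type I, the kernel is the coordinatewise shuffle of [AGHSV24]. For type G, it is a random rotation. For type M, shuffling coordinates would destroy the dependence, so we exchange spins only between samples that agree on the neighborhood of the site.

**Algorithm 1 (insertion for Markov random fields).**

1. Store $X_1,\dots,X_N$ as rows, and draw row $N+1$ from $Q$.
2. Repeat the following $\lceil(\Delta+1)\kappa\log N\rceil$ times.
   * Choose $h\in\{0,\dots,\Delta\}$ uniformly.
   * (*Sweep $M_h$.*) For each $v\in V_h$, let $J_v$ be the set of rows that agree with row $N+1$ on the neighbors of $v$, including row $N+1$ itself. Independently for each $v$, pick a uniform row of $J_v$ and exchange its spin at $v$ with that of row $N+1$.
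3. Output the $N+1$ rows.

Given the draw from $Q$, this takes $O(N|V|\log N)$ operations. Let $R^h$ be the law obtained from $R$ by redrawing the spins in $V_h$ from their conditional law under $P$. A sweep imitates this update without knowledge of $P$, and barely disturbs the genuine rows.

**Lemma 5.2.** *For $P$ in a class of type M and any distribution $R$,*
$$D\big((P^{\otimes N}\otimes R)M_h\,\big\|\,P^{\otimes N}\otimes R^h\big)\le\frac{4\beta^{-\Delta-1}}{N+1}\,\mathcal E_h(R\|P).$$

## 6 Minimax lower bounds

The lower bounds in Section 4 follow from a strong converse.

**Theorem 6.1.** *Under Assumption 1 there is an integer $C$ such that, for $1\le m\le n$,*
$$\varepsilon^\star(n,m)\ge1-\frac{Cn}{m^2\,(r_{Cn}\wedge1)}.$$
*For classes of type G, I or M, the same holds with $r_{Cn}$ in place of $r_{Cn}\wedge1$.*

### 6.1 General idea

An amplifier cannot create information about the parameter. We therefore let the verifier measure how much information the dataset carries. If each genuine sample contributes about $t$, and the total fluctuates by about $\sqrt{nt}$, then $m$ missing samples are noticed once $m\gg\sqrt{n/t}$.

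Let $S=\{P_\theta\}$ be a finite subset of $\mathcal P$. For a prior $\nu$ on $S$, put $p_\nu=\sum_\theta\nu(\theta)p_\theta$ and
$$\sigma^2(\nu)=\sum_\theta\nu(\theta)\operatorname{Var}_{P_\theta}\Big(\log\frac{p_\theta}{p_\nu}\Big),\qquad\sigma^2(S)=\sup_\nu\sigma^2(\nu).$$
For a fixed prior $\mu$ with support $S$, define the information density and its expected gain by
$$i_k(\theta,x^k)=\log\frac{p_\theta^{\otimes k}(x^k)}{\sum_{\theta'}\mu(\theta')p_{\theta'}^{\otimes k}(x^k)},\qquad g(\theta)=\mathbb E_\theta\,i_{n+m}-\mathbb E_\theta\,i_n.$$

**Lemma 6.2.** *For any class $\mathcal P$, and any $s>0$ with $\mu(g\ge3s)>0$,*
$$\varepsilon^\star(n,m)\ge1-\frac1{\mu(g\ge3s)}\Big(\frac{(2n+m)\,\sigma^2(S)}{s^2}+e^{-s}\Big).$$

### 6.2 Choosing the prior

Either the class contains a large local packing, to which Lemma 6.2 applies, or it can be learned. Assumption 1 is in force in the next three statements.

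**Definition 6.3.** For $t\ge1/n$, a finite set $S\subseteq\mathcal P$ is *$(n,t)$-rich* if $\log|S|\ge32A^2nt$ and $t<\ell(P,Q)\le4At$ for all distinct $P,Q\in S$.

**Lemma 6.4.** *If $S$ is $(n,t)$-rich, then $r_n\ge t/4$ and $\sigma^2(S)\le C(t+t^2)$. Moreover, for $1\le m\le n$,*
$$\varepsilon^\star(n,m)\ge1-\frac{Cn\,(\sigma^2(S)+t)}{m^2t^2}.$$

**Lemma 6.5.** *There are constants $C_0\in\mathbb N$ and $C_1\ge1$ with the following property. Let $t_0\ge1/n$, and suppose that no set is $(n,t)$-rich for any $t\ge t_0$. Then some $\mathcal P$-valued estimator based on $C_0n$ samples satisfies, for all $P\in\mathcal P$,*
$$\mathbb E_PZ\le C_1t_0,\qquad\mathbb E_P(e^Z-1)\le C_1t_0e^{C_1t_0},\qquad\text{where }Z=D_\alpha(\widehat P\|P).$$

The term $t^2$ in Lemma 6.4 is the reason for the truncation $r_{Cn}\wedge1$. It disappears in the three types.

**Lemma 6.6.** *A class of type G, I or M satisfies Assumption 1, with constants depending only on those of the type. Moreover, for every finitely supported prior $\nu$ on $\mathcal P$ and every $Q\in\mathcal P$,*
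$$\sigma^2(\nu)\le C\sum_\theta\nu(\theta)D(P_\theta\|Q).$$

A two-point argument handles the parametric regime.

**Lemma 6.7.** *Under Assumption 2, $r_n\ge c/n$ and $\varepsilon^\star(n,m)\ge cm/n$ for $1\le m\le n$.*

## 7 Discussions on sample amplification versus learning

### 7.1 Amplification can be easier than the law predicts

**Theorem 7.1.** *(a) For every $d$ there is a class satisfying Assumptions 1 and 2, with $\alpha=2$ and absolute constants, for which $r_n\asymp d/n$ and $\varepsilon^\star(n,1)=O(1/\sqrt n)$.*

*(b) There is a class with $\varepsilon^\star(n,m)\le m/n$ for all $n,m$ that cannot be learned to a small constant accuracy in total variation from any number of samples.*

By (a), the truncation in Theorem 4.2 cannot be removed. By (b), amplification does not imply learning without some regularity.

### 7.2 Amplification can be harder than the law predicts

**Theorem 7.2.** *For every $n\ge2$ there is a class satisfying Assumptions 1 and 2, with $\alpha=2$ and absolute constants, for which $\sup_kr_k=O(\log n)$ and $\varepsilon^\star(n,1)\ge0.9$.*

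So regularity alone determines $\varepsilon^\star$ only in the regime where learning is possible. Beyond it, structure such as that of Definition 4.1 is needed in both directions.

## Appendix A. Proof of main theorems

### A.1 Proof of Theorem 5.1

**Type I.** Draw $Y\sim Q$. Independently for each $j$, insert $Y_j$ at a uniformly random position in column $j$ of the data. By (4) and (5), the KL divergence of the output from $P^{\otimes(N+1)}$ is at most
$$\sum_j\frac{\chi^2(Q_j\|P_j)}{N+1}\le\frac{4\kappa D(Q\|P)}N.$$
Pinsker's inequality gives the claim.

**Type M.** Run Algorithm 1, with $L$ sweeps indexed by $h_1,\dots,h_L$. Put $R_0=Q$ and $R_j=R_{j-1}^{h_j}$. We have $D(R^h\|P)=D(R\|P)-\mathcal E_h(R\|P)$. Averaging over the random indices and using (7) therefore gives
$$\mathbb E\,D(R_j\|P)\le\omega^jD(Q\|P),\qquad\omega=1-\frac1{(\Delta+1)\kappa}.$$
Now fix the indices. By the triangle inequality, data processing, Pinsker's inequality and Lemma 5.2, the distance of the output from $P^{\otimes(N+1)}$ is at most
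$$\sum_{j=0}^{L-1}\sqrt{C\,D(R_j\|P)/N}+\sqrt{D(R_L\|P)/2}.$$
Average over the indices by Jensen's inequality. The geometric series converges and $\omega^L\le1/N$, which proves the claim.

**Type G.** Let $P=\mathcal N(\xi,\Sigma)$ and $Q=\mathcal N(\xi',\Sigma')$. Multiply the $N\times d$ data matrix on the left by a fixed orthogonal matrix with first row $N^{-1/2}\mathbf1^\top$. This represents the data by their sum and by $N-1$ rows of law $\mathcal N(0,\Sigma)$, all independent.

The kernel adds a draw from $Q$ to the sum. It appends an independent $\mathcal N(0,\Sigma')$ row to the $N-1$ rows, and multiplies these $N$ rows on the left by a Haar orthogonal matrix. It then inverts the representation for sample size $N+1$. The two parts remain independent, so we bound their errors separately.

Change coordinates so that $\Sigma=I$ and $\Sigma'=I+\operatorname{diag}(\lambda)$, and let $b=\xi'-\xi$. By (9) below, $D(Q\|P)\asymp\|b\|^2+\|\lambda\|^2$. The new sum has mean $(N+1)\xi+b$ and covariance $(N+1)I+\operatorname{diag}(\lambda)$. Its KL divergence from the genuine sum is therefore at most $C(\|b\|^2+\|\lambda\|^2)/N$.

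For the rows, we may assume $\|\lambda\|^2\le c_0N$ for a small $c_0(\kappa)\le1/4$, since the claim is otherwise trivial. Let $f$ be the likelihood ratio of $\mathcal N(0,\Sigma')$ to $\mathcal N(0,I)$. Relative to a standard Gaussian matrix $W$, the rotated rows have density $\mathbb E_uf(W^\top u)$, where $u$ is uniform on the unit sphere of $\mathbb R^N$. Put
$$\gamma=\frac1{16\kappa^2},\qquad\tilde f=f\,\mathbf1\{f\le e^{\gamma N}\},\qquad F=\mathbb E_u\tilde f(W^\top u),\qquad\eta=1-\mathbb EF.$$
With $\alpha=1+1/\kappa$, Markov's inequality and (9) give $\eta\le e^{(\alpha-1)(C\|\lambda\|^2-\gamma N)}\le e^{-cN}$ once $c_0$ is small.

Let $u'$ be an independent copy of $u$, and $\rho=\langle u,u'\rangle$. If $|\rho|\le1/(2\kappa)$, a Gaussian integral gives
$$\mathbb E_W\,f(W^\top u)f(W^\top u')=\prod_j(1-\rho^2\lambda_j^2)^{-1/2}\le e^{\rho^2\|\lambda\|^2}.$$
For any $\rho$, the same expectation with $\tilde f$ in place of $f$ is at most $e^{\gamma N}$. The even moments of $\rho$ are bounded by those of $\mathcal N(0,1/N)$, so $\mathbb P(|\rho|>1/(2\kappa))\le2e^{-2\gamma N}$. Hence
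$$\mathbb EF^2\le\big(1-2\|\lambda\|^2/N\big)^{-1/2}+2e^{-\gamma N}\le1+2\|\lambda\|^2/N+2e^{-\gamma N}.$$
Twice the total variation error of the rows is at most
$$\eta+\mathbb E|F-1|\le\eta+\sqrt{\mathbb EF^2-1+2\eta}\le C\big(\|\lambda\|/\sqrt N+1/N\big).\qquad\square$$

### A.2 Proof of Theorem 6.1

Let $\rho\le r_{C_0n}$ be finite and positive, with $\rho\le1$ in the general case. We show that $1-\varepsilon^\star(n,m)\le Cn/(m^2\rho)$. This suffices, because $r_k$ is non-increasing.

If $\rho\le2C_1/n$, the bound is trivial for $C\ge2C_1$. Otherwise put $t_0=\rho/(2C_1)\ge1/n$. There is an $(n,t)$-rich set $S$ with $t\ge t_0$, since Lemma 6.5 would otherwise give $r_{C_0n}\le\rho/2$.

In the general case, Lemma 6.4 gives
$$1-\varepsilon^\star(n,m)\le\frac{Cn}{m^2}\Big(1+\frac1t\Big)\le\frac{Cn}{m^2\rho}.$$
In the three types, Lemma 6.6 with $Q\in S$ gives $\sigma^2(S)\le Ct$. Lemma 6.4 then gives $1-\varepsilon^\star(n,m)\le Cn/(m^2t)\le Cn/(m^2\rho)$. $\square$

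### A.3 Proof of Theorems 4.2 and 4.3

*Lower bounds.* Let $C$ be as in Theorem 6.1, and let $\rho$ be $r_{Cn}\wedge1$ or $r_{Cn}$ as appropriate. Put $x=\sqrt{2Cn/\rho}$. It suffices to show that $\varepsilon^\star(n,m)\ge c\min\{1,m/x\}$.

If $x>n$, this follows from Lemma 6.7. If $x\le n$, Theorem 6.1 gives $\varepsilon^\star(n,\lceil x\rceil)\ge1/2$. Then (2) yields
$$\varepsilon^\star(n,m)\ge\frac1{2\lceil x/m\rceil}\ge\frac14\min\{1,m/x\}.$$

*Upper bound in Theorem 4.3.* Compute a nearly minimax $\widehat P$ from the first $n$ samples, and keep those samples. Apply $K_{\widehat P}$ to the other $n$. Conditioning on the first half and using Theorem 5.1 and Jensen's inequality,
$$\varepsilon^\star(2n,1)\le C\big(\sqrt{r_n/n}+1/n\big).$$
Lemma 6.7 absorbs the second term, and (2) gives the bound for general $m$.

*Upper bound in Theorem 4.2.* Put $t_0=\max\{5r_n,1/n\}\le5$. By Lemma 6.4, no set is $(n,t)$-rich for $t\ge t_0$. Lemmas 6.5 and 6.7 then give an estimator from $C_0n$ samples with $\mathbb E\chi^2(\widehat P\|P)\le Ct_0\le Cr_n$. Keep those samples, and insert one draw from $\widehat P$ among $n$ further samples. By (5), $\varepsilon^\star((C_0+1)n,1)\le C\sqrt{r_n/n}$. Now apply (2). $\square$

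### A.4 Proof of Corollary 4.4

Theorem 4.2 gives $m^\star(Cn)\ge\min\{n,\lfloor c\sqrt{n/r_n}\rfloor\}$ when $r_n\le1$. Theorem 6.1 gives $r_{Cn}\wedge1\le2Cn/(m^\star(n)\wedge n)^2$ when $m^\star(n)\ge1$. Since $r_n$ and $m^\star(n)$ are monotone, both equivalences follow.

In the setting of Theorem 4.3, $r_n\le n$ implies $\varepsilon^\star(2Ln,1)\le C/\sqrt L$ for every integer $L\ge1$. Conversely, $\varepsilon^\star(n,1)\le0.1$ implies $r_{2Cn}\le r_{Cn}\le2Cn$ by Theorem 6.1. $\square$

### A.5 Proof of Theorem 7.1

Let one observation be a batch of $K$ i.i.d. draws from an unknown distribution $H$, where the size $K$ has a known law. Let $S_n$ be the total number of draws in $n$ observations, and put
$$\eta=\sup_x\mathbb P(S_n\le x<S_{n+1}).$$
We claim that $\varepsilon^\star(n,1)\le\eta$. Using extra randomness, write $S_n$ as the $U$-quantile of its law, with $U$ uniform on $(0,1)$. Let $S'$ be the $(U-\eta\bmod1)$-quantile of the law of $S_{n+1}$. Then $S'$ has the law of $S_{n+1}$, and $S'\le S_n$ whenever $U>\eta$. Draw $n+1$ batch sizes conditionally on their total being $S'$, and fill the batches with the available draws. The draws are independent of the sizes, so the error is at most $\eta$.

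(a) Let $K$ be uniform on $\{1,2\}$ and $H=\mathcal N(\xi,I_d)$ with $\xi\in\mathbb R^d$. Then $\eta=O(1/\sqrt n)$. With $x=\|\xi-\xi'\|^2$, the laws of one observation satisfy $\ell\ge x/4$, $D=3x/4$ and $D_2\le2x$. So both assumptions hold. Since $n\le S_n\le2n$, we also have $r_n\asymp d/n$.

(b) Let $K$ be the time at which a simple random walk first reaches $1$, and let $H$ be an arbitrary distribution on $\mathbb N$. Then $\mathbb P(S_n\le x<S_{n+1})$ is the probability that the maximum of the walk up to time $x$ equals $n$. By the reflection principle, this probability is non-increasing in $n\ge0$. So $\eta\le1/(n+1)$, and (2) gives the bound for all $m$.

Since $\mathbb P(K=1)=1/2$, learning the law of an observation would learn $H$. But $S_n$ is almost surely finite and its law does not depend on $H$. No fixed number of draws suffices to learn an arbitrary distribution on $\mathbb N$. $\square$

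### A.6 Proof of Theorem 7.2

Let $b^2=16\log(100(n+1))$ and $\tau=e^{-b^2/8}$, and let $q$ be a sufficiently large prime. The parameter is a polynomial $f$ of degree at most $n$ over $\mathbb F_q$. An observation is a pair $(u,z)$, where $u$ is uniform on $\mathbb F_q$ and $z\sim\mathcal N(be_{f(u)},I_q)$.

Distinct polynomials agree at no more than $n$ points. For distinct parameters we thus have
$$\ell\ge-2\log\big(n/q+e^{-b^2/4}\big)\ge b^2/4,\qquad D\le b^2,\qquad D_2\le2b^2.$$
Appending an independent $\mathcal N(\xi,1)$ coordinate with $\xi\in[0,1]$ ensures Assumption 2 and preserves Assumption 1. The resulting class has $r_k\le b^2+1$ for all $k$. For the lower bound we fix $\xi$.

The verifier accepts $n+1$ pairs if the values $u$ are distinct and, in each pair, $z_{f(u)}>b/2$ and at most $\sqrt\tau\,q$ coordinates of $z$ exceed $b/2$. By Gaussian tail bounds and Markov's inequality, genuine data are rejected with probability at most
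$$\frac{(n+1)^2}q+(n+1)\Big(\tau+\sqrt\tau+\frac1{\sqrt\tau\,q}\Big)\le0.02.$$

Now draw $f$ uniformly. An output with distinct values $u$ has a first pair whose $u$ does not occur in the input. Given the input and output, $f(u)$ is uniform on $\mathbb F_q$. So the output is accepted with probability at most $\sqrt\tau\le0.01$. $\square$

## Appendix B. Proof of main lemmas

### B.1 Proof of Lemma 5.2

Write $Y$ for row $N+1$ before the sweep. Let $\mathcal F$ consist of the entries of all rows outside the columns $V_h$. It determines the sets $J_v$, is unchanged by the sweep, and has the same law under the two measures being compared. We condition on it.

Under the target $P^{\otimes N}\otimes R^h$, the entries in the columns $V_h$ are conditionally independent. In column $v$, those in the rows $J_v$ have the common law $\pi_v=P(\cdot\mid Y_{-v})$, which is determined by $\mathcal F$. Under $P^{\otimes N}\otimes R$, the same description holds for the first $N$ rows, and they are conditionally independent of $(Y_v)_{v\in V_h}$.

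Order $V_h$, and let $Z_v$ be column $v$ after the sweep. Given $\mathcal F$, each $Z_v$ is generated from $Y_v$ and its own independent randomness. By the chain rule and convexity, the divergence to be bounded is at most
$$\sum_{v\in V_h}\mathbb E\,D\big(\mathcal L(Z_v\mid Y_{<v},\mathcal F)\,\big\|\,\text{target law of column }v\text{ given }\mathcal F\big),$$
where $Y_{<v}$ denotes the earlier spins in $V_h$.

Let $R_v=\mathcal L(Y_v\mid Y_{<v},Y_{V\setminus V_h})$. On the rows $J_v$, the column $Z_v$ is one draw from $R_v$ inserted uniformly among draws from $\pi_v$. On the other rows it has the target law, independently. By (4) and (5), the divergence for $v$ is at most $4\beta^{-1}D(R_v\|\pi_v)/|J_v|$.

Given $Y$, the variable $|J_v|-1$ is binomial with $N$ trials and success probability at least $\beta^\Delta$. Hence $\mathbb E[1/|J_v|\mid Y]\le\beta^{-\Delta}/(N+1)$. Finally, $D(R_v\|\pi_v)$ is a function of $Y$, and the chain rule gives $\sum_v\mathbb E\,D(R_v\|\pi_v)=\mathcal E_h(R\|P)$. $\square$

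### B.2 Proof of Lemma 6.2

Let $\theta\sim\mu$. As a function of $X_j$ alone, $i_k$ equals $\log(p_\theta/p_\nu)(X_j)$ plus a constant, where $\nu$ is the posterior given the other $k-1$ samples. The Efron–Stein inequality under $P_\theta^{\otimes k}$, averaged over $\theta$, therefore gives
$$\sum_\theta\mu(\theta)\operatorname{Var}_\theta(i_k)\le k\,\sigma^2(S).\tag{8}$$

Let an amplifier $T$ map $X\sim P_\theta^{\otimes n}$ to $Y$, and put $W=i_{n+m}(\theta,Y)-i_n(\theta,X)$. Write $\bar p_k=\sum_\theta\mu(\theta)p_\theta^{\otimes k}$, and set $i_{n+m}=-\infty$ where $p_\theta^{\otimes(n+m)}$ vanishes. Since $T$ does not depend on $\theta$,
$$\mathbb Ee^W\le\int\bar p_n(x)\,dx\int T(dy\mid x)\sum_\theta\mu(\theta)e^{i_{n+m}(\theta,y)}\le1.$$
Thus $\mathbb P(W\ge s)\le e^{-s}$.

The verifier for $\theta$ accepts $y$ if $i_{n+m}(\theta,y)\ge\mathbb E_\theta i_{n+m}-s$. It rejects genuine data with probability at most $\operatorname{Var}_\theta(i_{n+m})/s^2$. If $g(\theta)\ge3s$ and it accepts $Y$, then either $W\ge s$ or $i_n(\theta,X)>\mathbb E_\theta i_n+s$. For such $\theta$, the error of $T$ is therefore at least
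$$1-\frac{\operatorname{Var}_\theta(i_{n+m})+\operatorname{Var}_\theta(i_n)}{s^2}-\mathbb P_\theta(W\ge s).$$
Average over $\mu$ conditioned on $\{g\ge3s\}$, and use (8). $\square$

### B.3 Proof of Lemma 6.4

Let $\mu$ be uniform on $S$. Put $H=\log|S|\ge32$, $b=4A^2t$ and $I_k=I(\theta;X^k)$. Any two members of $S$ satisfy $D\le D_\alpha\le b$. Hence $I_k\le kb$, and in particular $I_n\le H/8$ and $I_{2n}\le H/4$.

*Risk.* By (3), at most one $P_\theta\in S$ satisfies $D(\widehat P\|P_\theta)\le t/2$. By Fano's inequality, the true parameter fails to do so with probability at least $1/2$. Thus $r_n\ge t/4$.

*Variance.* Let $U=(\alpha-1)\log(p_\theta/p_\nu)$. Jensen's inequality gives $\mathbb E_\theta e^U\le e^b$ and $\mathbb E_\theta e^{-U}\le1$. Since $y\mapsto\cosh\sqrt y$ is convex,
$$\cosh\sqrt{\mathbb E_\theta U^2}\le(e^b+1)/2.$$
Considering $b\le1$ and $b\ge1$ separately gives $\mathbb E_\theta U^2\le4(b+b^2)$. So $\sigma^2(S)\le C(t+t^2)$.

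*Gain.* Take $N=\lceil4H/t\rceil$, so that $2n<N\le5H/t$. With $N$ samples, maximum likelihood on $S$ errs with probability at most $|S|e^{-Nt/2}\le1/|S|$. Fano's inequality then gives $I_N\ge H-2\ge3H/4$. The sequence $I_k$ is concave, because the samples are i.i.d. given $\theta$. Therefore
$$\sum_\theta\mu(\theta)g(\theta)=I_{n+m}-I_n\ge m\,\frac{I_N-I_{2n}}{N-2n}\ge\frac{mt}{10}.$$
On the other hand, $g(\theta)$ is a sum of $m$ expected KL divergences from $P_\theta$ to mixtures of members of $S$. So $0\le g(\theta)\le mb$, and it follows that
$$\mu(g\ge mt/20)\ge\frac1{80A^2}.$$
Apply Lemma 6.2 with $s=mt/60$, and use $e^{-s}\le1/s\le60n/(m^2t)$. $\square$

### B.4 Proof of Lemma 6.5

Let $B(P,u)=\{Q\in\mathcal P:\ell(P,Q)\le u\}$. By (6), $B(P,2t)$ has $\ell$-diameter at most $4At$. For $t\ge t_0$, any subset of this ball with pairwise distances greater than $t$ thus has fewer than $e^{32A^2nt}$ elements. A maximal such subset gives a cover by balls of radius $t$. Iterating, a ball of radius $u=2^jt_0$ is covered by at most $e^{32A^2nu}$ balls of radius $t_0$.

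Let $\mathcal Q$ be a maximal subset of $\mathcal P$ with pairwise distances greater than $2At_0$. By (6), each ball of radius $t_0$ contains at most one of its points. Hence $|\mathcal Q\cap B(P,u)|\le e^{32A^2nu}$, and $\mathcal Q$ is countable.

Put $\zeta=1-1/\alpha$, $C_0=\lceil512A^2/\zeta\rceil$ and $N=C_0n$. Let $\widehat P$ maximize the likelihood of $N$ samples over $\mathcal Q$. Given the true $P$, choose $P_0\in\mathcal Q$ with $\ell(P,P_0)\le2At_0$. For $Q\in\mathcal Q$, the event $E_Q=\{q^{\otimes N}\ge p_0^{\otimes N}\}$ has probability at most $e^{-N\ell(P_0,Q)/2}$ under $P_0$. By Hölder's inequality and Assumption 1,
$$P^{\otimes N}(E_Q)\le\exp\Big(\zeta N\big[2A^2t_0-\ell(P_0,Q)/2\big]\Big).$$

Let $u_0$ be the least number of the form $2^jt_0$ that is at least $8A^2t_0$. For $u\in\{u_0,2u_0,4u_0,\dots\}$, the probability that $E_Q$ occurs for some $Q\in\mathcal Q$ with $u<\ell(P_0,Q)\le2u$ is at most
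$$\exp\big(64A^2nu-\zeta Nu/4\big)\le e^{-64A^2nu}.$$
By the Borel–Cantelli lemma, the maximizer exists almost surely.

For these $u$, the inequality $\ell(P_0,\widehat P)\le2u$ implies $Z\le A^2(2u+2At_0)\le3A^2u$. Using $e^Z-1\le Ze^Z$, we obtain
$$\mathbb EZ\le3A^2u_0+\sum_u3A^2ue^{-64A^2nu},\qquad\mathbb E(e^Z-1)\le3A^2u_0e^{3A^2u_0}+\sum_u3A^2ue^{-61A^2nu}.$$
Both sums are at most $3A^2u_0$, because $nu_0\ge1$. Since $u_0<16A^2t_0$, the lemma follows. $\square$

### B.5 Proof of Lemma 6.6

**Type G.** In suitable affine coordinates, two members are $P=\mathcal N(0,I)$ and $Q=\mathcal N(b,I+\operatorname{diag}\lambda)$, with $\lambda_j\in[1/\kappa-1,\kappa-1]$. For $\tau\in\{1/2,\,1,\,1+1/\kappa\}$,
$$D_\tau(Q\|P)=\sum_j\Big[\frac{\tau b_j^2}{2(1-(\tau-1)\lambda_j)}+\phi_\tau(\lambda_j)\Big]\asymp\|b\|^2+\|\lambda\|^2.\tag{9}$$
Indeed, $\phi_\tau(\lambda)=D_\tau(\mathcal N(0,1+\lambda)\|\mathcal N(0,1))$ is finite and continuous on that interval, positive away from $0$, and asymptotic to $\tau\lambda^2/4$ at $0$. This gives Assumption 1 with $\alpha=1+1/\kappa$.

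For the variance, normalize the member $Q$ in the statement to $\mathcal N(0,I)$. Put
$$s_\theta(x)=\nabla\log(p_\theta/q)(x)=x-\Sigma_\theta^{-1}(x-\xi_\theta).$$
Under $\theta\sim\nu$ and $X\sim P_\theta$, we have $\nabla\log(p_\theta/p_\nu)(X)=s_\theta(X)-\mathbb E[s_\theta(X)\mid X]$. The Gaussian Poincaré inequality and (9) give
$$\sigma^2(\nu)\le\kappa\,\mathbb E\|s_\theta(X)\|^2\le C\,\mathbb E\big[\|\xi_\theta\|^2+\|\Sigma_\theta-I\|_F^2\big]\le C\,\mathbb E\,D(P_\theta\|Q).$$

**Regularity in types I and M.** For type I, apply (4) to each coordinate and add.

For type M, the spins in $V_h$ are conditionally independent given the rest. So (7) and subadditivity of entropy give, for every member $Q$ and every $f\ge0$,
$$\operatorname{Ent}_Qf\le\kappa\sum_v\mathbb E_Q\operatorname{Ent}(f\mid X_{-v}).\tag{10}$$
For members $P,Q$, write $P_v,Q_v$ for their conditional laws at $v$. Put
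$$w_v=\max_x\Big|\log\frac{P(x_v\mid x_{-v})}{Q(x_v\mid x_{-v})}\Big|,\qquad w=\sum_vw_v^2,\qquad K=D(Q\|P).$$
At a neighborhood configuration attaining $w_v$, we have $\|P_v-Q_v\|_{\rm TV}\ge\beta w_v$. That configuration has probability at least $\beta^\Delta$. Pinsker's inequality therefore gives
$$(\Delta+1)K\ge\sum_h\mathcal E_h(Q\|P)=\sum_v\mathbb E_QD(Q_v\|P_v)\ge2\beta^{\Delta+2}w.$$

As $x_v$ varies, $\varphi=\log(P/Q)$ stays in an interval of length $2w_v$. Hence
$$\operatorname{Ent}(e^{s\varphi}\mid X_{-v})\le\tfrac12s^2w_v^2\,\mathbb E[e^{s\varphi}\mid X_{-v}],$$
by the entropy form of Hoeffding's lemma [BLM13, Chapter 6]. By (10) and Herbst's argument, for $s\ge0$,
$$\psi(s):=\log\mathbb E_Qe^{s\varphi}\le-sK+\kappa s^2w/2\le-sK+C_2s^2K$$
for some constant $C_2\ge1$. Thus $D_2(P\|Q)=\psi(2)\le4C_2K$.

With $s_0=1/(2C_2)$ we have $\psi(s_0)\le-s_0K/2$. Since $\psi$ is convex and $\psi(1)=0$, it follows that $\psi(1/2)\le\psi(s_0)/2$. So $\ell(P,Q)=-2\psi(1/2)\ge s_0K/2$, and Assumption 1 holds with $\alpha=2$. The identity $\psi(1)=0$ also gives $K\le\kappa w/2$, so $K\asymp w$, as used in Table 1.

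**Variance in types I and M.** Every member satisfies
$$\operatorname{Var}f\le\kappa\sum_v\mathbb E\operatorname{Var}(f\mid X_{-v}).$$
In type I this is the Efron–Stein inequality. In type M it follows by applying (10) to $1+\epsilon f$ and letting $\epsilon\to0$.

Given $X_{-v}$, the function $\log(p_\theta/p_\nu)$ equals $\log(dP_{\theta,v}/d\bar P_v)(X_v)$ plus a constant. Here $\bar P_v$ is the average of $P_{\theta,v}$ under the posterior of $\theta$ given $X_{-v}$. This likelihood ratio is at most $B=\kappa$ in type I and $B=1/\beta$ in type M. By $\log^2y\le y+y^{-1}-2$ and (4), the conditional variance is at most
$$\chi^2(P_{\theta,v}\|\bar P_v)\le4B\,D(P_{\theta,v}\|\bar P_v).$$
The posterior average of $D(P_{\theta,v}\|\cdot)$ is minimized at $\bar P_v$. Consequently
$$\sigma^2(\nu)\le4\kappa B\sum_\theta\nu(\theta)\sum_v\mathbb E_\theta D(P_{\theta,v}\|Q_v).$$
The inner sum equals $D(P_\theta\|Q)$ in type I. In type M it equals $\sum_h\mathcal E_h(P_\theta\|Q)\le(\Delta+1)D(P_\theta\|Q)$. $\square$

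### B.6 Proof of Lemma 6.7

Take $P,Q$ with $a\le n\ell\le1/a$, where $\ell=\ell(P,Q)$. The quantities $e_k=1-\|P^{\otimes k}-Q^{\otimes k}\|_{\rm TV}$ satisfy the standard bounds
$$\tfrac12e^{-k\ell}\le e_k\le e^{-k\ell/2}.$$
By (3), every estimate has divergence at least $\ell/2$ from one of $P,Q$. So $r_n\ge\ell e_n/4\ge c/n$.

Choose an integer $L=L(a)\ge2$ with $e_{Ln}\le e_n/2$. By data processing and the triangle inequality,
$$2\varepsilon^\star(n,(L-1)n)\ge e_n-e_{Ln}\ge e_n/2.$$
Then (2) gives $\varepsilon^\star(n,m)\ge e_nm/(4Ln)\ge cm/n$. $\square$
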